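\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title[Dispersion by L\'evy noise]{Dispersion by L\'evy noise for logarithmic Schr\"odinger equations}
\author{Claude}
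\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large time behaviour of the logarithmic Schr\"odinger equation with saturated nonlinear multiplicative L\'evy noise. Without noise, no nonzero finite energy solution of the focusing equation disperses. We prove that an arbitrarily weak noise destroys this localization. In every dimension, each nonzero solution almost surely spends a vanishing fraction of time in any bounded subset of the energy space, and there is no nontrivial invariant measure. On the line, and for radial data in any dimension, every solution almost surely disperses in time average. In the same two settings, every nonzero $H^1$ solution of the defocusing equation almost surely approaches the universal Gaussian profile, whatever the strength of the noise.
\end{abstract}

\maketitle

\section{Introduction}

The logarithmic Schr\"odinger equation
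\begin{equation}\label{det}
\ii\partial_tu+\Delta u+\lambda u\log|u|^2=0,\qquad (t,x)\in\R\times\R^d,
\end{equation}
goes back to Bia{\l}ynicki-Birula and Mycielski \cite{BM}. We refer to \cite{Car} for its uses in optics and in the theory of quantum fluids. It conserves the mass and the energy $\|\nabla u\|_{L^2}^2-\lambda\int|u|^2\log|u|^2$, which is finite on the Banach space
\[
W=\{u\in H^1(\R^d):\ |u|^2\log|u|^2\in L^1(\R^d)\}.
\]

The sign of $\lambda$ decides the fate of all solutions. If $\lambda>0$ (the focusing case), solutions stay bounded in $W$ \cite{CH}, and the $L^p$ norms of a nonzero solution stay bounded away from zero \cite{Caz}. There are solitons of every mass, the Gaussons $ae^{\ii\omega t-\lambda|x|^2/2}$, and they are orbitally stable \cite{Caz,Ard}. If $\lambda<0$ (the defocusing case) and $u_0,\nabla u_0,xu_0\in L^2$, Carles and Gallagher \cite{CG} proved that the solution spreads at the rate $t\sqrt{\log t}$, that its rescaled density converges weakly in $L^1$ to a universal Gaussian, and that $\|\nabla u\|^2_{L^2}$ grows like $\log t$. Ferriere \cite{Fer} found the rate of convergence in the Wasserstein distance.

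We ask what remains of this picture for the stochastic equation
\begin{equation}\label{SLS}
\mathrm du=\ii\big[\Delta u+\lambda u\log|u|^2\big]\dd t-\ii\sum_{j=1}^m g_j(|u|^2)u\diamond\mathrm dL_j(t),\qquad u(0)=u_0 .
\end{equation}
Here $\lambda\ne0$, $L$ is a centered L\'evy process in $\R^m$ with bounded jumps and possibly a Brownian part, $\diamond$ is the Marcus integral, and the $g_j$ are saturated nonlinearities such as $\theta/(1+\theta)$ or $1-(1+\theta)^{-1/2}$. For pure jump noise, Zhu and Zhai \cite{ZZ} proved that \eqref{SLS} is globally well posed in $W$ and in $H^1$. The Cauchy problem with Gaussian noise was treated in \cite{BRZ,CS}. The estimates of \cite{ZZ} grow exponentially in time and give no information on the asymptotic behaviour.

For power nonlinearities, scattering is known for noises which fade as $t\to\infty$ or which are large and non-conservative; see \cite{HRZ}, and \cite{LXYZ} for Marcus noise. The decay of solitons under a persistent noise is a classical subject in physics \cite{BKKS}. Rigorous results in this direction, such as \cite{dBD} for the Korteweg--de Vries equation, typically follow the solution until it leaves a neighbourhood of the solitons. The noise in \eqref{SLS} decays neither in time nor in space, and it conserves mass and momentum. Moreover, the logarithm is not a perturbation of the free equation at any amplitude.

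The noise heats the solution wherever it is concentrated. This alone does not exclude a persistent soliton, since the injected energy could be carried away by a vanishing amount of mass. We close this possibility in three stages. An entropy estimate shows that only $O(\log t)$ of the energy can be stored as potential energy. A two-particle virial identity bounds the mean kinetic energy within distance $R$ of a cluster of mass, uniformly in $R$. Finally we restart the equation from a local limit of the cluster. Fast radiation disappears in this limit, so the limit solution is heated at a positive rate while its mean kinetic energy stays bounded, which is impossible.

Our results use the concentration function of P.-L.~Lions \cite{Lio},
\[
\cc(f)=\sup_{x\in\R^d}\int_{B(x,1)}|f|^2 .
\]
Assumption \ref{as1} below is the saturation condition. Assumption \ref{as2} says that the noise is not a mere global phase at small amplitudes. Both hold for the two examples above and any nonzero scalar $L$, however small.

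\begin{theorem}\label{thm1}
Let $\lambda>0$, $d\ge1$, and suppose that Assumptions \ref{as1} and \ref{as2} hold. For every $u_0\in H^1(\R^d)\setminus\{0\}$, the solution of \eqref{SLS} almost surely has the following properties.
\begin{enumerate}[\rm(i)]
\item If $d=1$ or $u_0$ is radial, then for all $2<p<2+4/d$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\|u(t)\|_{L^p}^p\dd t=0 .
\]
\item For every bounded subset $\mathcal B$ of $W$,
\[
\lim_{T\to\infty}\frac1T\,\big|\{t\in[0,T]:u(t)\in\mathcal B\}\big|=0 .
\]
\item For every sequence $T_k\to\infty$ such that $\|\nabla u(T_k)\|_{L^2}=o(T_k)$,
\[
\lim_{k\to\infty}\frac1{T_k}\int_0^{T_k}\cc(u(t))\dd t=0 .
\]
\end{enumerate}
Moreover, $\delta_0$ is the only invariant probability measure of \eqref{SLS} on $H^1(\R^d)$.
\end{theorem}

In the defocusing case the noise has no effect at leading order. Write $\kappa=-\lambda>0$, $M=\|u_0\|_{L^2}^2$, $\gamma(y)=(2\pi)^{-d/2}e^{-|y|^2/2}$, and let $\hat u$ be the unitary Fourier transform. For $t>1$ define the probability densities
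\begin{align*}
\varrho_t(y)&=M^{-1}\big(2t\sqrt{\kappa\log t}\big)^d\,\big|u\big(t,2t\sqrt{\kappa\log t}\,y\big)\big|^2,\\
\tilde\varrho_t(y)&=M^{-1}(\kappa\log t)^{d/2}\,\big|\hat u\big(t,\sqrt{\kappa\log t}\,y\big)\big|^2 .
\end{align*}

\begin{theorem}\label{thm2}
Let $\lambda<0$, $u_0\in H^1(\R^d)\setminus\{0\}$, and suppose that Assumption \ref{as1} holds. Assume that $d=1$, or that $u_0$ is radial, or that $g=0$. Then, almost surely, $\varrho_t$ and $\tilde\varrho_t$ converge to $\gamma$ weakly as probability measures when $t\to\infty$, and
\begin{equation}\label{sob}
\|u(t)\|_{\dot H^s}^2\sim M(\kappa\log t)^s\int_{\R^d}|y|^{2s}\gamma(y)\dd y,\qquad 0<s\le1 .
\end{equation}
If $d=1$, then also, almost surely,
\begin{equation}\label{strong}
\lim_{T\to\infty}\frac1{\log T}\int_e^T\|\varrho_t-\gamma\|_{L^2}^2\,\frac{\mathrm dt}t=0 .
\end{equation}
\end{theorem}

\begin{remark}\rm
(a) Assumption \ref{as2} is necessary for Theorem \ref{thm1}. If it fails, small Gaussons multiplied by $e^{-\ii g(0)\cdot L(t)}$ solve \eqref{SLS}.

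(b) No weight and no finite energy are required. To our knowledge, Theorem \ref{thm2} is in this respect new even for \eqref{det}. Weak convergence of measures is, however, weaker than the weak $L^1$ convergence obtained in \cite{CG} for data of finite variance.

(c) For non-radial data in dimension $d\ge2$ we cannot exclude that the noise makes $\|\nabla u(t)\|_{L^2}$ grow at least linearly. Theorem \ref{thm1}(i), and Theorem \ref{thm2} with noise, remain open in that case. The symmetry enters only through Proposition \ref{mor}. We obtain no rate in Theorem \ref{thm1}.
\end{remark}

Section \ref{s2} contains the assumptions and the notion of solution. Section \ref{s3} gives the balance laws and the entropy estimate, and Section \ref{s4} the estimates which are uniform in time. The theorems are proved in Sections \ref{s5} and \ref{s6}. The Cauchy theory and the It\^o calculus are justified in the Appendix.

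We write $B_R=B(0,R)$, $\jb{x}=(1+|x|^2)^{1/2}$, $\lambda_+=\max(\lambda,0)$ and $\|\cdot\|=\|\cdot\|_{L^2}$. Constants $C,c>0$, and those implied by $\lesssim$, may depend on the equation and on the mass. Random constants are written $C_\omega$. We fix $\zeta\in C_c^\infty(B_2;[0,1])$ with $\zeta=1$ on $B_1$, and set $\zeta_R=\zeta(\cdot/R)$.

\section{Preliminaries}\label{s2}

On a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ with the usual conditions, let
\[
L(t)=\beta(t)+\int_0^t\!\!\int_Zz\,\tilde{\mathcal N}(\mathrm ds,\mathrm dz),\qquad Z=\{z\in\R^m:0<|z|\le1\},
\]
be an $(\mathcal F_t)$-L\'evy process. Here $\beta$ is a Brownian motion with covariance matrix $\Gamma^0\ge0$, and $\tilde{\mathcal N}$ is a compensated Poisson measure whose L\'evy measure $\nu$ satisfies $\int_Z|z|^2\nu(\mathrm dz)<\infty$. The covariance of $L(1)$ is $\Gamma=\Gamma^0+\int_Zz\otimes z\,\nu(\mathrm dz)$.

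\begin{assumption}\label{as1}
The function $g=(g_1,\dots,g_m)$ belongs to $C^1([0,\infty);\R^m)$, and $|g(\theta)|+(1+\theta)|g'(\theta)|$ is bounded.
\end{assumption}

This is assumed from now on. We put $q(\theta)=(g'(\theta)\cdot\Gamma g'(\theta))^{1/2}$.

\begin{assumption}\label{as2}
There is no $\theta_0>0$ such that $q$ vanishes identically on $(0,\theta_0)$.
\end{assumption}

The Marcus map is explicit: $\Phi(z,y)=e^{-\ii z\cdot g(|y|^2)}y$ for $y\in\mathbb C$. With $\rho=|u|^2$, equation \eqref{SLS} means
\begin{align}
\mathrm du={}&\ii[\Delta u+\lambda u\log\rho]\dd t-\ii u\,g(\rho)\cdot\mathrm d\beta-\tfrac12\big(g(\rho)\cdot\Gamma^0g(\rho)\big)u\dd t\nonumber\\
&+\int_Z[\Phi(z,u(t-))-u(t-)]\,\tilde{\mathcal N}(\mathrm dt,\mathrm dz)\label{ito}\\
&+\int_Z[\Phi(z,u)-u+\ii z\cdot g(\rho)u]\,\nu(\mathrm dz)\dd t.\nonumber
\end{align}

\begin{definition}
A solution is an adapted process with c\`adl\`ag paths in $L^2(\R^d)$ such that $\EE\sup_{t\le T}\|u(t)\|_{H^1}^2<\infty$ for all $T$, and such that the integral form of \eqref{ito} holds in $H^{-1}(B_R)$ for all $R$.
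\end{definition}

The following statement is essentially contained in \cite{ZZ} when $\beta=0$. A proof is given in the Appendix.

\begin{proposition}\label{wp}
For each $u_0\in H^1$ there is a unique solution. It satisfies $\|u(t)\|=\|u_0\|$ and
\begin{equation}\label{H1}
\EE\sup_{t\le T}\|u(t)\|_{H^1}^2\le C(T)\|u_0\|_{H^1}^2 .
\end{equation}
If $u,v$ are two solutions and $\tau\le T$ is a stopping time, then
\begin{equation}\label{stab}
\EE\sup_{t\le\tau}\|\zeta_R(u-v)\|^2\le C(T)\Big(\|\zeta_R(u_0-v_0)\|^2+\frac1R\,\EE\!\int_0^\tau\!\|u-v\|\,\|\nabla(u-v)\|_{L^2(B_{2R})}\dd t\Big).
\end{equation}
The solutions form a Markov process. They are mapped to solutions by translations, orthogonal transformations and the boosts $u\mapsto e^{\ii(\xi\cdot x-|\xi|^2t)}u(t,x-2t\xi)$. In particular, radial data give radial solutions.
\end{proposition}

We also need a standard form of the law of large numbers. If $N$ is a locally square integrable martingale with $N(0)=0$ and with continuous predictable bracket $\jb{N}$, then almost surely
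\begin{equation}\label{lln}
|N(t)|\le C_\omega(1+\jb{N}_t)^{3/5}\qquad\text{for all }t\ge0 .
\end{equation}
Indeed, $\int(1+\jb{N})^{-3/5}\mathrm dN$ has bounded bracket, hence bounded paths, and \eqref{lln} follows by integration by parts.

\section{Balance laws}\label{s3}

For $u\in H^1$ we set
\[
\rho=|u|^2,\quad J=\im(\bar u\nabla u),\quad M=\int\rho,\quad K=\int|\nabla u|^2,\quad Q=\int\rho\,q(\rho)^2|\nabla\rho|^2 .
\]
By Assumption \ref{as1}, and since $\Phi(-z,\cdot)$ is the inverse of $\Phi(z,\cdot)$,
\begin{equation}\label{basic}
\rho\,q(\rho)^2|\nabla\rho|^2\lesssim\min(|\nabla u|^2,|\nabla\rho|^2),\qquad cK(u)\le K(\Phi(z,u))\le CK(u)\quad(z\in Z).
\end{equation}
Along a solution, let $K^*(t)=\sup_{s\le t}K(s)$ and
\[
H(t)=\int_0^tQ\dd s,\qquad S(t)=2\int_0^t\!\!\int_{\{\rho>0\}}\frac{J\cdot\nabla\rho}\rho\dd x\dd s .
\]
The process $H$ is the heat supplied by the noise. The process $S$ is formally the increment of $\int\rho\log\rho$, but it is finite for all $H^1$ solutions. The next lemma is proved in the Appendix.

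\begin{lemma}\label{bal}
Every solution almost surely satisfies the following identities.
\begin{enumerate}[\rm(a)]
\item $\partial_t\rho+2\dv J=0$.
\item Let $b(t,x)$ be an adapted vector field such that $b,\partial_tb,\nabla b,\nabla^2b$ are almost surely bounded on bounded time intervals. Then
\begin{equation}\label{mom}
\mathrm d\!\int b\cdot J=\int\Big[\partial_tb\cdot J+2\nabla b:\re(\nabla u\otimes\nabla\bar u)-\lambda\rho\dv b+\tfrac12\nabla\rho\cdot\nabla\dv b\Big]\mathrm dx\dd t+\mathrm dN_b,
\end{equation}
where $N_b$ is a local martingale with
\begin{equation}\label{brb}
\mathrm d\jb{N_b}\le C\min\big(\|\dv b\|_{L^\infty}^2,\ \|b\|_{L^\infty}^2Q\big)\dd t .
\end{equation}
In particular the momentum $\int J$ is conserved.
\item We have
\begin{equation}\label{kin}
K(t)=K(0)+\lambda S(t)+H(t)+N(t),\qquad \mathrm d\jb{N}\le CKQ\dd t,
\end{equation}
where $N$ is the sum of a Brownian integral and of the integral of $K(\Phi(z,u(s-)))-K(u(s-))$ against $\tilde{\mathcal N}$.
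\end{enumerate}
\end{lemma}

The entropy $\int\rho\log\rho$ may be infinite, but its increments are only logarithmic. The proof uses the derivative of the entropy along the heat flow, as in de Bruijn's identity \cite{Sta}.

\begin{lemma}\label{ent}
Let $R(t)=1+\int_0^tK^{1/2}\dd s$ and $C_M=2+2\sqrt{dM}$. Then
\begin{align*}
-S(t)&\le dM\log R(t)+\tfrac12dM\log(1+K(0))+C_M,\\
S(t)&\le dM\log R(t)+\tfrac12dM\log(1+K(t))+C_M .
\end{align*}
\end{lemma}

\begin{proof}
Let $G_\sigma$ be the centered Gaussian density with covariance $\sigma I$, and put $\rho_\sigma=G_\sigma*\rho$, $J_\sigma=G_\sigma*J$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\frac{|J_\sigma|^2}{\rho_\sigma}\le G_\sigma*|\nabla u|^2,\qquad
\frac{|\nabla\rho_\sigma|^2}{\rho_\sigma}\le\min\Big(4G_\sigma*|\nabla u|^2,\ \frac{|\nabla G_\sigma|^2}{G_\sigma}*\rho\Big).
\end{equation}
Hence $\int|\nabla\rho_\sigma|^2/\rho_\sigma\le\min(4K,dM/\sigma)$. For $\varepsilon>0$ let
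\[
\Psi(t,\sigma)=\int\big[(\rho_\sigma+\varepsilon)\log(1+\rho_\sigma/\varepsilon)-\rho_\sigma\big](t,x)\dd x .
\]
By the heat equation and Lemma \ref{bal}(a),
\[
\partial_\sigma\Psi=-\frac12\int\frac{|\nabla\rho_\sigma|^2}{\rho_\sigma+\varepsilon},\qquad
\partial_t\Psi=2\int\frac{J_\sigma\cdot\nabla\rho_\sigma}{\rho_\sigma+\varepsilon},\qquad|\partial_t\Psi|\le2\sqrt{dMK/\sigma}.
\]
Fix $t$ and write $R=R(t)$. Then $|\Psi(t,R^2)-\Psi(0,R^2)|\le2\sqrt{dM}$. For $s\in\{0,t\}$ and $\sigma<1$, splitting the $\sigma$-integral at $(1+K(s))^{-1}$ gives
\[
0\le\Psi(s,\sigma)-\Psi(s,R^2)\le2+\tfrac12dM\log\big(R^2(1+K(s))\big).
\]
Thus $\Psi(t,\sigma)-\Psi(0,\sigma)$ obeys the two bounds claimed for $S(t)$. It converges to $S(t)$ when $\sigma\to0$ and then $\varepsilon\to0$. Indeed, by \eqref{cs} the integrand in $\partial_t\Psi$ is dominated by a multiple of $G_\sigma*|\nabla u|^2$, which converges in $L^1([0,t]\times\R^d)$.
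\end{proof}

\section{Uniform estimates}\label{s4}

For $0<R\le\infty$ define
\begin{equation}\label{defK}
w_u(x,y)=u(y)\nabla u(x)-u(x)\nabla u(y),\qquad\cK_R(u)=\iint_{|x-y|<R}|w_u(x,y)|^2\dd x\dd y .
\end{equation}
This quantity is invariant under translations and boosts. It is lower semicontinuous for convergence in $L^2_{\rm loc}$, because $w_u=(\nabla_x-\nabla_y)(u\otimes u)$. Moreover
\begin{equation}\label{Kinf}
\cK_\infty(u)=2MK-2\Big|\int J\Big|^2 .
\end{equation}
The next two estimates are of interaction Morawetz type; see \cite{CKSTT,PV,CGT}, and \cite{DM} for the use of Galilean invariance in focusing problems.

\begin{lemma}\label{vir}
There are constants $C_0,C$ such that almost surely, for every integer $R\ge1$,
\[
\int_0^T\cK_R(u(t))\dd t\le C_0T+CR\,K(T)^{1/2}+o(T)\qquad(T\to\infty).
\]
\end{lemma}

\begin{proof}
Let $a(x)=R^2\jb{x/R}$. This function is convex, $\nabla^2a\ge2^{-3/2}I$ on $B_R$, $|\nabla a|\le R$, and $|\nabla^2a|+|\nabla^4a|\le C$ uniformly in $R$. Take $b=\nabla a*\rho$ in \eqref{mom}, so that $\partial_tb=-2\nabla^2a*J$. Since $\bar u\nabla u=\frac12\nabla\rho+\ii J$, symmetrization in $x,y$ shows that the drift is
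\[
\iint\nabla^2a(x-y):\re(w_u\otimes\overline{w_u})-\iint(\lambda\Delta a+\Delta^2a)(x-y)\rho(x)\rho(y)\ge2^{-3/2}\cK_R(u)-C .
\]
Finally $|\int b\cdot J|\le RM^{3/2}K^{1/2}$, and $N_b(T)=o(T)$ by \eqref{brb} and \eqref{lln}.
\end{proof}

If $d=1$, put $\cD=\|\partial_x\rho\|^2$. If $d\ge2$ and $u$ is radial, let $r=|x|$ and
\[
(n,n_1,j,e)=|\mathbb S^{d-1}|\,r^{d-1}\big(\rho,\ \partial_r\rho,\ \im(\bar u\partial_ru),\ |\partial_ru|^2\big),
\]
so that $n'=n_1+(d-1)n/r$ and $ne-j^2=n_1^2/4$. Fix a smooth nondecreasing function $\chi(r)$, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$, and put
\[
\cD=\cD_1+\int_0^\infty\chi^2n_1^2\dd r,\qquad\cD_1=\int\Big(\frac{|\nabla u|^2}{\jb{x}^3}+\frac\rho{\jb{x}}\Big)\mathrm dx .
\]
In both cases $Q\lesssim\cD$ by \eqref{basic}. In the radial case, integrating $|(\chi n)'|$ over unit intervals also gives
\begin{equation}\label{supn}
\sup_r\chi n\lesssim1+\|\chi n_1\|_{L^2(\mathrm dr)} .
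\end{equation}

\begin{proposition}\label{mor}
Assume that $d=1$ or that $u_0$ is radial. Almost surely, for all $t\ge0$,
\begin{equation}\label{mor1}
H(t)\lesssim\int_0^t\cD\dd s\le C_\omega\big(1+K(t)^{1/2}+\lambda_+t\big).
\end{equation}
Moreover, almost surely as $t\to\infty$,
\begin{equation}\label{growth}
K^*(t)=O(t^{3/2})\ \text{ if }\lambda>0,\qquad K^*(t)\le(\kappa dM+o(1))\log t\ \text{ if }\lambda=-\kappa<0 .
\end{equation}
If $g=0$, then \eqref{growth} holds for all $d$ and all $u_0\in H^1$.
\end{proposition}

\begin{proof}
We look for a field $b$ with $|b|\le C$ for which the drift in \eqref{mom} is at least $c\cD-C\lambda_+$.

Let $d=1$ and take $b=\mm:=\int_{-\infty}^x\rho$. Since $\partial_t\mm=-2J$ and $\rho|\partial_xu|^2-J^2=\frac14(\partial_x\rho)^2$,
\begin{equation}\label{1d}
\mathrm d\!\int\mm J=\int\big[(\partial_x\rho)^2-\lambda\rho^2\big]\mathrm dx\dd t+\mathrm dN_{\mm}.
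\end{equation}
This suffices, because $\int\rho^2\le M\|\rho\|_{L^\infty}\le M(M+\cD^{1/2})$.

Let $d\ge2$. For $a=\jb{x/R_0}$ we have $\nabla^2a\ge R_0^{-2}a^{-3}I$, $\Delta a\ge R_0^{-2}a^{-1}$ and $|\Delta^2a|\lesssim R_0^{-4}a^{-3}$. If $R_0$ is large, the drift for $b_1=\nabla a$ is therefore at least $c\cD_1-C\lambda_+$. Next let
\[
\mm=\int_0^rn,\qquad b_2=\chi^2\mm\,\frac xr,\qquad\alpha=(\chi^2)'+\frac{d-1}r\chi^2\ge0 .
\]
Then $\partial_t\mm=-2j$, $\dv b_2=\chi^2n+\alpha\mm$ and $\partial_r\dv b_2=\chi^2n_1+2\alpha n+\alpha'\mm$. The drift for $b_2$ equals
\[
\int_0^\infty\Big[\chi^2n_1^2+2(\chi^2)'\mm e+\alpha nn_1+\tfrac12\alpha'\mm n_1-\lambda n(\chi^2n+\alpha\mm)\Big]\mathrm dr .
\]
The second term is nonnegative. Since $\alpha\lesssim\chi/r$ and $|\alpha'|\lesssim r^{-2}\mathbf 1_{r\ge1}$, the third and fourth terms contribute in absolute value at most
\[
\frac14\int\chi^2n_1^2+C\int_1^\infty\frac{n^2+|n_1|}{r^2}\dd r\le\frac14\int\chi^2n_1^2+C\cD_1 .
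\]
Here we used $\int n=M$ and $\sup_{r\ge1}nr^{-2}\lesssim\int_1^\infty(|n_1|r^{-2}+nr^{-3})\dd r\lesssim\cD_1$. The last term is nonnegative if $\lambda<0$. If $\lambda>0$, it contributes at least $-\frac14\int\chi^2n_1^2-C$, by \eqref{supn}. So $b=C_1b_1+b_2$ has the required property for large $C_1$.

To justify these choices in \eqref{mom}, first mollify $\mm$ in the variable $x$, respectively $r$. All terms pass to the limit, since $\rho\in H^1(\R)$ and $J\in L^2(\R)$, respectively $n\in H^1(\frac12,\infty)$ and $j\in L^2(\frac12,\infty)$, with norms controlled by $\|u\|_{H^1}$.

By \eqref{brb}, $\jb{N_b}_t\lesssim H(t)\lesssim\int_0^t\cD$. Thus \eqref{lln} allows us to absorb $N_b$, and \eqref{mor1} follows. In \eqref{kin} we have $\jb{N}_t\lesssim K^*(t)H(t)$. Using \eqref{lln}, \eqref{mor1} and Lemma \ref{ent}, we obtain
\[
K^*(t)\le|\lambda|dM\log(1+t)+C_\omega\Big(1+K^*(t)^{9/10}+\lambda_+t+\big(\lambda_+tK^*(t)\big)^{3/5}\Big),
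\]
which implies \eqref{growth}. If $g=0$, then $H=N=0$ and \eqref{mor1} is not needed.
\end{proof}

The last estimate of this section says that a solution with bounded mean kinetic energy is unlikely to remain concentrated. It needs no symmetry.

\begin{proposition}\label{heat}
Let $\lambda>0$ and suppose that Assumption \ref{as2} holds. Given $\eta,\varepsilon,A_1,A_2>0$, there is $T_0$ such that, for every solution $v$ with $\|v_0\|_{H^1}\le A_1$, the event
\[
\mathcal E=\Big\{\int_0^{2T_0}K(v)\dd t\le A_2T_0,\quad\big|\{t\le2T_0:\cc(v(t))\ge\eta\}\big|\ge\varepsilon T_0\Big\}
\]
has probability at most $\varepsilon/3$.
\end{proposition}

\begin{proof}
Constants may depend on $\eta,\varepsilon,A_1,A_2$, but not on $T_0$ or $v_0$. Put $A_3=2A_2/\varepsilon$. We first show that
\begin{equation}\label{c0}
c_0:=\inf\{Q(f):\ \|f\|\le A_1,\ K(f)\le A_3,\ \cc(f)\ge\eta\}>0 .
\end{equation}
We have $Q(f)=\|\nabla\Theta(|f|)\|^2$, where $\Theta(s)=\int_0^{s^2}\sqrt\theta\,q(\theta)\dd\theta$. The function $\Theta$ is Lipschitz, and it is positive on $(0,\infty)$ by Assumption \ref{as2}. Suppose that $c_0=0$. After translations, a minimizing sequence has a nonzero limit point $f\in H^1$ in $L^2_{\rm loc}$. Then $\Theta(|f|)$ is constant and square integrable, so it vanishes. This is a contradiction.

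Let $K,Q,H,S,N$ refer to $v$, and let $\tau=\inf\{t:\int_0^tK>A_2T_0\}\wedge2T_0$. By Lemma \ref{ent}, there is $C_1\ge1$ such that for $T_0\ge2$ and $t\le\tau$,
\[
-C_1\log T_0\le\lambda S(t)\le C_1\log T_0+C_1\log(1+K(t)).
\]
Set $X=K-\lambda S+2C_1\log T_0$, so that $X=X(0)+H+N$. If $T_0$ is large, then by \eqref{basic}, for $t\le\tau$ and $|z|\le1$,
\begin{equation}\label{X}
X\le K+3C_1\log T_0,\qquad X+K(\Phi(z,v))-K(v)\ge c(1+K).
\end{equation}
Take a smooth $\vartheta:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$, and let
\[
\varphi(x)=\int_0^x\vartheta\Big(\frac{\log s}{\log T_0}\Big)\mathrm ds,\qquad\text{so that}\quad0\le\varphi\le T_0^{1/2},\quad|\varphi''(x)|\le\frac C{x\log T_0}.
\]
Apply the It\^o formula to $\varphi(X)$ on $[0,\tau]$. We have $\mathrm d\jb{N}\lesssim K^2\dd t$. By Taylor's formula and the second bound in \eqref{X}, the Brownian correction and the compensator of the jumps are together $O(K/\log T_0)\dd t$. Thus all the drift terms have bounded integrals, and the local martingale part is bounded. Taking expectations,
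\[
\EE\int_0^\tau\varphi'(X)Q\dd t\le T_0^{1/2}+\frac{CT_0}{\log T_0}.
\]
On $\mathcal E$ we have $\tau=2T_0$, and the times at which $\cc(v)\ge\eta$ and $K\le A_3$ have measure at least $\varepsilon T_0/2$. At these times $Q\ge c_0$, and $\varphi'(X)=1$ by the first bound in \eqref{X} if $T_0$ is large. Hence $\PP(\mathcal E)\le C/\log T_0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s5}

To each time at which the solution is concentrated we attach a straight line. We show that, as long as $\cK_R$ is under control, a cluster of mass follows this line and is seldom concentrated, with high probability. Since the mass is finite, only boundedly many clusters can coexist.

\begin{proof}
Fix $\eta,\varepsilon\in(0,1)$ and $A\ge1$. Parameters $T_0$, $r$ and $R$ will be chosen in this order.

Suppose that $\cc(u(t))>2\eta$. Let $x_t$ be the first point, in a fixed enumeration of $\mathbb Q^d$, such that $\int_{B(x_t,1)}\rho(t)>2\eta$. Put
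\[
\xi_t=\frac{\int\zeta^2(x-x_t)J(t,x)\dd x}{\int\zeta^2(x-x_t)\rho(t,x)\dd x},\qquad\ell_t(s)=x_t+2(s-t)\xi_t .
\]
We call such a time $t$ \emph{tracked} if
\begin{enumerate}
\item[(T1)] $\int_{B(\ell_t(s),r)}\rho(s)\ge\eta$ for all $s\in[t,t+2T_0]$;
\item[(T2)] the set of $s\in[t,t+2T_0]$ such that $\int_{B(x,1)}\rho(s)>2\eta$ for some $x$ with $|x-\ell_t(s)|\le12r$ has measure at most $\varepsilon T_0$.
\end{enumerate}
We call it \emph{bad} if it is not tracked although
\begin{equation}\label{ctrl}
\cK_R(u(t))\le A,\qquad\int_t^{t+2T_0}\cK_R(u(s))\dd s\le AT_0 .
\end{equation}
Times with $\cc(u(t))\le2\eta$ are neither tracked nor bad. In Steps 1--3 we choose the parameters so that
\begin{equation}\label{claim}
\PP(\text{the time $0$ is bad})\le\varepsilon\quad\text{for every initial datum in $H^1$ of mass $M$}.
\end{equation}

\textbf{Step 1. Choice of $T_0$ and $r$.}
Let $f$ be a datum of mass $M$ with $\cc(f)>2\eta$ and $\cK_R(f)\le A$, where $R\ge4$. After a translation and a boost of the solution, we may assume that its line $\ell_0$ is identically $0$. Then $\int_{B_1}|f|^2>2\eta$ and $\int\zeta^2\im(\bar f\nabla f)=0$, so that
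\[
\int w_f(x,y)\,\zeta^2(y)\bar f(y)\dd y=\nabla f(x)\int\zeta^2|f|^2+\frac12f(x)\int|f|^2\nabla\zeta^2 .
\]
Taking the $L^2$ norm over $x\in B_{R/2}$, we find
\begin{equation}\label{A1}
\|f\|_{H^1(B_{R/2})}\le A_1,
\end{equation}
with $A_1$ depending only on $A,\eta,M,d$. Let $T_0$ be given by Proposition \ref{heat} with this $A_1$ and with $A_2=A/(4\eta)$.

Let $v$ be any solution with $\|v_0\|_{H^1}\le A_1$ and $\int_{B_1}|v_0|^2\ge2\eta$. For $r\ge2$, Lemma \ref{bal}(a) gives
\[
\|\zeta_{r/2}v(t)\|^2\ge2\eta-\frac Cr\int_0^t\|v\|\,\|\nabla v\|\dd s .
\]
By \eqref{H1}, we can fix $r$ such that every such $v$ satisfies
\begin{equation}\label{r}
\PP\Big(\inf_{t\le2T_0}\int_{B_r}|v(t)|^2\le\eta\Big)\le\frac\varepsilon3 .
\end{equation}

\textbf{Step 2. A local limit.}
Suppose that \eqref{claim} fails for each integer $R=n\ge4$. Let $u_n$ be corresponding solutions, normalized as in Step 1. Let $E_n$ be the event that the time $0$ is bad for $u_n$. Then
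\[
\PP(E_n)>\varepsilon,\qquad E_n\subset F_n:=\Big\{\int_0^{2T_0}\cK_n(u_n)\dd t\le AT_0\Big\}.
\]
By \eqref{A1}, along a subsequence $u_n(0)\to v_0$ in $L^2_{\rm loc}$, where $\|v_0\|_{H^1}\le A_1$ and $\int_{B_1}|v_0|^2\ge2\eta$. Let $v$ be the solution with datum $v_0$, driven by the same noise, and let $\mu\in[2\eta,M]$ be its mass. We claim that for every bounded set $D$,
\begin{equation}\label{conv}
\mathbf 1_{F_n}\sup_{t\le2T_0}\|u_n(t)-v(t)\|_{L^2(D)}\longrightarrow0\quad\text{in probability}.
\end{equation}

Let $R'\ge1$ with $D\subset B_{R'}$, let $n\ge4R'$, and put $Y_n=\|\zeta_{R'}(u_n-v)\|^2$. Let $\tau$ be the minimum of $2T_0$ and of the infimum of the times $t$ at which
\[
Y_n(t)\ge\frac\mu{16},\quad\text{or}\quad\|\zeta_{R'}v(t)\|^2\le\frac\mu2,\quad\text{or}\quad\int_0^t\cK_n(u_n)\dd s>AT_0 .
\]
Put $\psi=\zeta_{R'}^2\bar v$. For $t<\tau$ we have $|\int u_n\psi|\ge\mu/4$. Since
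\[
\int w_{u_n}(x,y)\psi(y)\dd y=\nabla u_n(x)\int u_n\psi+u_n(x)\int u_n\nabla\psi,
\]
it follows that
\[
\|\nabla u_n(t)\|_{L^2(B_{2R'})}\le C\big(\cK_n(u_n(t))^{1/2}+\|v(t)\|_{H^1}\big),\qquad t<\tau .
\]
Here and in the next line $C$ is independent of $n$ and $R'$. By \eqref{stab} and \eqref{H1},
\[
\EE\sup_{t\le\tau}Y_n(t)\le C\big(Y_n(0)+1/R'\big).
\]
Let $0<\delta<\mu/16$. Suppose that $F_n$ occurs, that $\sup_{t\le\tau}Y_n\le\delta$ and that $\inf_{t\le2T_0}\|\zeta_{R'}v\|^2>\mu/2$. Then $\tau=2T_0$, by right continuity. Since $Y_n(0)\to0$, we get
\[
\limsup_{n\to\infty}\PP\Big(F_n,\ \sup_{t\le2T_0}\|u_n-v\|^2_{L^2(D)}>\delta\Big)\le\frac C{\delta R'}+\PP\Big(\inf_{t\le2T_0}\|\zeta_{R'}v\|^2\le\frac\mu2\Big).
\]
The right side tends to $0$ as $R'\to\infty$, because a c\`adl\`ag path on $[0,2T_0]$ has relatively compact range in $L^2$. This proves \eqref{conv}.

\textbf{Step 3. Proof of \eqref{claim}.}
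Along a further subsequence, \eqref{conv} holds almost surely for all bounded $D$. The event $E=\limsup E_n$ has probability at least $\varepsilon$. For almost every outcome in $E$ there is a sequence of indices along which $E_n$ occurs and $u_n\to v$ in $L^2_{\rm loc}$, uniformly on $[0,2T_0]$. Lower semicontinuity and Fatou's lemma give
\[
\int_0^{2T_0}\cK_\infty(v)\dd t\le AT_0 .
\]
Let $\tilde v$ be the boost of $v$ with zero momentum. The boost is deterministic, since the momentum is conserved. We have $\|\tilde v_0\|_{H^1}\le A_1$, $\cc(\tilde v)=\cc(v)$, and $K(\tilde v)\le\cK_\infty(v)/(4\eta)$ by \eqref{Kinf}.

If (T1) fails for infinitely many of these indices, the event in \eqref{r} occurs. Otherwise (T2) fails for infinitely many of them. Then $\cc(v(s))\ge\eta$ on a set of measure at least $\varepsilon T_0$, so the event $\mathcal E$ of Proposition \ref{heat} occurs for $\tilde v$. Therefore $\PP(E)\le2\varepsilon/3$, a contradiction. We fix an integer $R$ for which \eqref{claim} holds.

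\textbf{Step 4. Tracked times are rare.}
Let $t$ range over the tracked times in $I_k=[kT_0,(k+1)T_0]$, and put $s_i=(k+i)T_0$ for $i=1,2$. By (T1), each ball $B(\ell_t(s_i),r)$ carries mass at least $\eta$ at time $s_i$. A $2r$-separated family of points $\ell_t(s_i)$ thus has at most $M/\eta$ elements. Hence the tracked times in $I_k$ split into at most $(M/\eta)^2$ classes such that, within a class,
\[
|\ell_t(s_i)-\ell_{t'}(s_i)|\le4r,\qquad i=1,2 .
\]
The lines are affine, so $|\ell_t-\ell_{t'}|\le12r$ on $I_k$. If $t<t'$ lie in the same class, then $|x_{t'}-\ell_t(t')|\le12r$, and $t'$ belongs to the set described in (T2) for $t$. Letting $t$ approach the infimum of the class, we see that each class has outer measure at most $\varepsilon T_0$. So the tracked times in $I_k$ have measure at most $(M/\eta)^2\varepsilon T_0$.

\textbf{Step 5. Proof of (iii).}
Let $V_k\in[0,T_0]$ be the measure of the set of bad times in $I_k$. It is $\mathcal F_{(k+3)T_0}$-measurable. The Markov property and \eqref{claim} give $\EE[V_k\,|\,\mathcal F_{kT_0}]\le\varepsilon T_0$. Apply the law of large numbers for bounded martingale differences along each residue class of $k$ modulo $3$. It shows that, almost surely, the bad times have upper density at most $\varepsilon$.

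By Chebyshev's inequality, the times $t\le T-2T_0$ at which \eqref{ctrl} fails have measure at most $\frac3A\int_0^T\cK_R(u)$. Together with Step 4 and Lemma \ref{vir}, this shows that almost surely, for every sequence $T_k$ as in (iii),
\[
\limsup_{k\to\infty}\frac1{T_k}\big|\{t\le T_k:\cc(u(t))>2\eta\}\big|\le\Big(\frac M\eta\Big)^2\varepsilon+\varepsilon+\frac{3C_0}A .
\]
The constant $C_0$ does not depend on $R$. We let $\varepsilon\to0$, $A\to\infty$ and then $\eta\to0$ along countable sets. Since $\cc\le M$, this proves (iii).

\textbf{Step 6. The remaining assertions.}
Let $\mathcal A=\{f:\|f\|_{H^1}\le A,\ \cc(f)\ge\eta\}$. Suppose that, for some $\delta>0$ and some $T_k\to\infty$, the solution spends time at least $\delta T_k$ in $\mathcal A$ during $[0,T_k]$. Choose $T_k'\le T_k$ with $u(T'_k)\in\mathcal A$, within distance $1$ of the supremum of such times. Then $T'_k\to\infty$ and $\|\nabla u(T'_k)\|\le A$, and (iii) is violated along $T_k'$. So the fraction of time spent in $\mathcal A$ tends to $0$ almost surely.

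It follows that an invariant probability measure gives mass zero to each $\mathcal A$, and hence to $H^1\setminus\{0\}$.

On a bounded subset of $W$, both $\|f\|_{H^1}$ and $\int|f|^2|\log|f|^2|$ are bounded \cite{Caz}. If $f$ belongs to such a set and has mass $M$, then $\{|f|>c\}$ carries half of the mass, for a uniform $c>0$. The Gagliardo--Nirenberg inequality on unit cubes gives
\[
\int|f|^{2+4/d}\lesssim\cc(f)^{2/d}\|f\|_{H^1}^2,
\]
so all these $f$ lie in one set $\mathcal A$. This proves (ii).

In the setting of (i), \eqref{growth} and (iii) show that the time average of $\cc(u)$ tends to $0$. By \eqref{mor1}, the time average of $\cD$ stays bounded. If $d=1$, then
\[
\|\rho\|_{L^\infty}\le h^{-1}\cc(u)+h^{1/2}\cD^{1/2}\qquad(0<h\le1).
\]
So the average of $\|\rho\|^2_{L^\infty}$ tends to $0$, and (i) follows from $\|u\|_{L^p}^p\le M\|\rho\|_{L^\infty}^{p/2-1}$. In the radial case, for each $R\ge2$,
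\[
\int_{B_R}|u|^2\le C(R)\cc(u),\qquad\int_{B_R}|u|^{2+4/d}\le C(R)\cD,\qquad\sup_{|x|\ge R}\rho\le CR^{1-d}(1+\cD^{1/2}),
\]
the last bound by \eqref{supn}. By H\"older's inequality, the first two bounds show that the average of $\int_{B_R}|u|^p$ tends to $0$. By the third, the average of $\int_{|x|\ge R}|u|^p$ is uniformly small for large $R$. This proves (i).
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s6}

The Gaussian appears because the distribution of $x/(2t)$ approximately solves a heat equation in the time $\log t$. This is a form of the parabolic mechanism found in \cite{CG}. Their weighted energy may be infinite here, and we replace it by test functions of linear growth.

\begin{proof}
For large $T$ put $n=\lceil\log T\rceil$ and $\omega_n=\sqrt{\kappa n}$. All limits are almost sure and are taken as $T\to\infty$.

\textbf{Step 1. An identity.}
For $t\ge1$ let $y=x/(2t)$, $\sigma=\log t$ and $Du=\nabla u-\ii yu$. For a function $\phi(\sigma,y)$ set
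\[
\Lambda_\phi(t)=\int\big[\phi\rho+\nabla\phi\cdot(J-y\rho)\big]\dd x ,
\]
where derivatives of $\phi$ are taken in $y$. For the functions used below, Lemma \ref{bal}(a) and (b) with $b=\nabla\phi$ give
\begin{equation}\label{Lam}
\mathrm d\Lambda_\phi=\Big[\Lambda_{\partial_\sigma\phi}+\int\Big(\nabla^2\phi:\re(Du\otimes\overline{Du})+\frac\kappa2\rho\Delta\phi-\frac{\rho\,\Delta^2\phi}{16t^2}\Big)\mathrm dx\Big]\frac{\mathrm dt}t+\mathrm dN_{\nabla\phi}.
\end{equation}
Since $\dv_xb=\Delta\phi/(2t)$, the bracket of $N_{\nabla\phi}$ on $[1,e^n]$ is at most $C\|\Delta\phi\|_{L^\infty}^2$. By Doob's inequality and the Borel--Cantelli lemma, for any deterministic sequence $\phi_n$,
\begin{equation}\label{BC}
\sup_{1\le t\le e^n}|N_{\nabla\phi_n}(t)-N_{\nabla\phi_n}(1)|=O\big(n^{2/3}\|\Delta\phi_n\|_{L^\infty}\big).
\end{equation}

\textbf{Step 2. The kinetic energy is that of the expansion.}
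Fix an integer $A\ge1$. Let $R=A\omega_n$ and $\phi=2R^2(\jb{y/R}-1)$. Put $\xi=\frac12\nabla\phi=y/\jb{y/R}$ and
\[
\mathcal R_A=\|\nabla u(T)-\ii\xi u(T)\|^2,\qquad\mathcal I_A=\int_1^T\!\!\int\frac{|Du|^2}{\jb{y/R}^3}\dd x\,\frac{\mathrm dt}t .
\]
We have $\nabla^2\phi\ge2\jb{y/R}^{-3}I$ and $\phi-y\cdot\nabla\phi=2R^2(\jb{y/R}^{-1}-1)$. Dominated convergence gives $\Lambda_\phi(1)=o(n)$. Completing the square,
\[
K(T)-\Lambda_\phi(T)=\mathcal R_A+R^2\int\big(1-\jb{y/R}^{-1}\big)^2\rho(T)\ge\mathcal R_A .
\]
Fix $t\in[1,T]$. By Lemma \ref{bal}(a), the function $s\mapsto\|\min(1,\frac{|x|}{2tR})u(s)\|$ has derivative at most $K(s)^{1/2}/(tR)$. Its value at $s=0$ is $o(1)$, uniformly in $t$. So \eqref{growth} gives
\[
\int\big(1-\jb{y/R}^{-3}\big)\rho(t)\dd x\le CA^{-2}+o(1)\qquad\text{uniformly for }1\le t\le T,
\]
with $C$ independent of $A$. Integrating \eqref{Lam} and using \eqref{BC}, we arrive at
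\[
K(T)\ge\mathcal R_A+2\mathcal I_A+\big(\kappa dM-CA^{-2}-o(1)\big)n .
\]
Compare this with \eqref{growth}. Since $A$ is arbitrary and $\mathcal I_1\le\mathcal I_A$, we conclude that
\begin{equation}\label{sat}
K(T)\sim\kappa dM\log T,\qquad\limsup\mathcal R_A/n\le CA^{-2},\qquad\mathcal I_1=o(n).
\end{equation}

\textbf{Step 3. The position density.}
Let $F\in C_c^\infty(\R^d)$ and $U(s,\cdot)=G_{1-s}*F$ for $0\le s\le1$. Put $Y=y/\omega_n$, and now take $\phi(\sigma,y)=U(\sigma/n,Y)$. Then
\[
\partial_\sigma\phi+\frac\kappa2\Delta\phi=0,\qquad|\nabla^2\phi|+n^{1/2}|\nabla\partial_\sigma\phi|+n|\Delta^2\phi|\lesssim n^{-1}\jb{Y}^{-3}.
\]
Since $|J-y\rho|\le|u||Du|$, we get from \eqref{Lam}, \eqref{BC} and \eqref{sat}
\[
|\Lambda_\phi(T)-\Lambda_\phi(1)|\lesssim n^{-1}\big(\mathcal I_1+\mathcal I_1^{1/2}\big)+o(1)=o(1).
\]
Moreover $\Lambda_\phi(1)\to MU(0,0)=M\int F\gamma$. At time $T$, let $\xi$ be as in Step 2. Then
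\[
|J-y\rho|\le|u||\nabla u-\ii\xi u|+\omega_nA^{-2}|Y|^3\rho .
\]
Thus $\limsup|\int\nabla\phi\cdot(J-y\rho)|\lesssim1/A$ for each $A$, and this term tends to $0$. As $n^{-1}\log T\to1$, we obtain $\int F\varrho_T\to\int F\gamma$. Using a countable dense family of functions $F$, we conclude that $\varrho_T\to\gamma$ weakly.

\textbf{Step 4. The momentum density.}
Let $k\in\R^d$ and $h=k/\omega_n$. At time $T$, regard $\xi$ as a function of $x$. Its Lipschitz constant is at most $1/(2T)$. Differentiating $s\mapsto\exp(-\ii\int_0^sh\cdot\xi(x+s'h)\dd s')\,u(x+sh)$, we find
\[
\|u(\cdot+h)-e^{\ii h\cdot\xi}u\|\le|h|\mathcal R_A^{1/2}+C|h|^2/T .
\]
Now $\int u(x+h)\bar u(x)\dd x$ is the characteristic function of $|\hat u|^2$ at $h$, and $h\cdot\xi=k\cdot Y/\jb{Y/A}$. By Step 3 and \eqref{sat},
\[
\limsup\Big|\frac1M\int u(x+h)\bar u(x)\dd x-\int e^{\ii k\cdot Y/\jb{Y/A}}\gamma(Y)\dd Y\Big|\le\frac{C|k|}A .
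\]
Let $A\to\infty$. L\'evy's continuity theorem gives $\tilde\varrho_T\to\gamma$ weakly. The second moments converge by \eqref{sat}. Hence so do the moments of order $2s\le2$, which is \eqref{sob}.

\textbf{Step 5. Proof of \eqref{strong}.}
Let $d=1$. At time $T$ we have $\int\mm J=\int\mm\,\xi\rho+O(\mathcal R_A^{1/2})$. By Step 3, $\mm/M$ converges uniformly, as a function of $Y$, to the Gaussian distribution function. Letting $T\to\infty$ and then $A\to\infty$ gives
\[
\frac1{M^2\omega_n}\int\mm J\longrightarrow\int Y\gamma(Y)\Big(\int_{-\infty}^Y\gamma\Big)\mathrm dY=\|\gamma\|^2 .
\]
In \eqref{1d}, $N_\mm(T)=o(\sqrt n)$ by \eqref{lln}, \eqref{brb}, \eqref{mor1} and \eqref{growth}. Also $\kappa\|\rho(t)\|^2\dd t=M^2\|\varrho_t\|^2\dd\sqrt{\kappa\log t}$. Therefore
\[
\int_e^T\|\varrho_t\|^2\dd\sqrt{\log t}\le\big(\|\gamma\|^2+o(1)\big)\sqrt{\log T}.
\]
Since $\int\varrho_t\gamma\to\|\gamma\|^2$, we get $\int_e^T\|\varrho_t-\gamma\|^2\dd\sqrt{\log t}=o(\sqrt{\log T})$. This implies \eqref{strong}, because $\mathrm dt/t\le2\sqrt{\log T}\dd\sqrt{\log t}$ on $[e,T]$.
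\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Proposition \ref{wp}]
We follow the scheme of \cite{HO,ZZ}. Let $l_n(\theta)=\max(-n,\min(n,\log\theta))$, and let $l$ be either $l_n$ or $\log$. As observed in \cite{CH}, for $y,y'\in\mathbb C$,
\begin{equation}\label{CH}
\big|\im\big[(y'l(|y'|^2)-yl(|y|^2))\overline{(y'-y)}\big]\big|=|\im(\bar yy')|\,\big|l(|y'|^2)-l(|y|^2)\big|\le2|y-y'|^2 .
\end{equation}
By Assumption \ref{as1}, the four noise coefficients in \eqref{ito} are globally Lipschitz functions of $u\in\mathbb C$ vanishing at $0$. Their Lipschitz constants are $O(1)$, $O(1)$, $O(|z|)$ and $O(|z|^2)$.

Let $u,v$ be two solutions and $Y=\|\zeta_R(u-v)\|^2$. Since $u\log|u|^2\in L^2_{\rm loc}$, the It\^o formula for the square of the norm in the triple $H^1\subset L^2\subset H^{-1}$ applies \cite{GK}. By \eqref{CH}, the drift of $Y$ is at most
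\[
CY+CR^{-1}\|u-v\|\,\|\nabla(u-v)\|_{L^2(B_{2R})},
\]
and the bracket of its martingale part is at most $C\int Y^2\dd t$. The Burkholder and Gronwall inequalities give \eqref{stab}. Letting $R\to\infty$ yields
\begin{equation}\label{lip}
\EE\sup_{t\le T}\|u-v\|^2\le C(T)\|u_0-v_0\|^2,
\end{equation}
and in particular uniqueness.

Now replace $\log$ by $l_n$. The coefficients become globally Lipschitz on $L^2$, so there is a unique mild solution $u_n$. The It\^o formula for the $L^2$-valued semimartingale $e^{-\ii t\Delta}u_n$ gives conservation of mass. It also gives \eqref{lip}, with a constant independent of $n$. Applying \eqref{lip} to $u_n$ and its translates, we get \eqref{H1} for $u_n$.

For $n'\ge n$ we have $|y|\,|l_n(|y|^2)-l_{n'}(|y|^2)|\le\varepsilon_n(1+|y|^{1+1/d})$ with $\varepsilon_n\to0$. The proof of \eqref{stab} and the Gagliardo--Nirenberg inequality therefore give
\[
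\limsup_{n,n'\to\infty}\EE\sup_{t\le T}\|\zeta_R(u_n-u_{n'})\|^2\le C/R .
\]
The proof of Lemma \ref{bal}(a) below applies to $u_n$, and shows that
\[
\EE\sup_{t\le T}\|(1-\zeta_R)u_n\|^2\le\|(1-\zeta_R)u_0\|^2+C/R .
\]
In these two bounds $C$ depends on $T$ and $u_0$. So $(u_n)$ is a Cauchy sequence in $L^2(\Omega;L^\infty(0,T;L^2))$. Its limit has constant mass and satisfies \eqref{H1}. It solves \eqref{ito}, since the logarithmic terms converge in $L^2_{\rm loc}$ along any sequence which is bounded in $H^1$ and converges in $L^2$. The symmetries are read off from \eqref{ito}. The Markov property follows as usual from uniqueness, \eqref{lip} and the independence of the increments of $L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bal}]
Let $\mathfrak q(u)$ be $\int\varphi\rho$ or $\int b\cdot J$, at first with compactly supported $\varphi$ and $b$. This is the quadratic form of a symmetric differential operator $P$ of order at most one. Apply the It\^o formula to $\mathfrak q(u^\varepsilon)$, where $u^\varepsilon$ is a spatial mollification of $u$, and let $\varepsilon\to0$.

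The Laplacian commutes with the mollifier. After integration by parts it contributes
\[
2\int\nabla\varphi\cdot J,\qquad\text{respectively}\qquad\int\big[2\nabla b:\re(\nabla u\otimes\nabla\bar u)+\tfrac12\nabla\rho\cdot\nabla\dv b\big],
\]
and both expressions are continuous on $H^1$. The logarithmic term belongs to $L^2_{\rm loc}$ and is paired with $Pu^\varepsilon$, which converges in $L^2$. It contributes $0$, respectively $-\lambda\int\log\rho\,\dv(b\rho)=-\lambda\int\rho\dv b$.

The map $z\mapsto\Phi(z,u)$ is of class $C^2$ with values in $H^1$, with derivatives bounded by $C\|u\|_{H^1}$ for $|z|\le1$. Put $F(z)=\mathfrak q(\Phi(z,u(t-)))$. By dominated convergence, the noise contributes
\begin{equation}\label{noise}
\begin{split}
\nabla F(0)\cdot\mathrm d\beta&+\tfrac12\Gamma^0:\nabla^2F(0)\dd t+\int_Z[F(z)-F(0)]\,\tilde{\mathcal N}(\mathrm dt,\mathrm dz)\\
&+\int_Z[F(z)-F(0)-z\cdot\nabla F(0)]\,\nu(\mathrm dz)\dd t .
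\end{split}
\end{equation}
The map $\Phi(z,\cdot)$ preserves $\rho$ and changes $J$ into $J-\rho\nabla(z\cdot g(\rho))$. In the first case $F$ is therefore constant, which proves (a). In the second case $F$ is affine, and \eqref{noise} reduces to $\mathrm dN_b=\nabla F(0)\cdot\mathrm dL$, with
\[
\nabla F(0)=-\int\rho\,g'(\rho)\,b\cdot\nabla\rho\dd x=\int\Big(\int_0^\rho\theta g'(\theta)\dd\theta\Big)\dv b\dd x .
\]
These two expressions give the two bounds in \eqref{brb}. To remove the support condition, replace $b$ by $\zeta_Rb$ and let $R\to\infty$. This proves (b).

For (c), let $u_k=u(\cdot+he_k)$ and $\mathfrak q_h(u)=h^{-2}\sum_{k=1}^d\|u_k-u\|^2$. Apply the It\^o formula to $\|\zeta_R(u_k-u)\|^2$ and let $R\to\infty$. The contribution of the Laplacian vanishes. The noise contributes \eqref{noise} with $\mathfrak q=\mathfrak q_h$, and the logarithm contributes
\[
2\lambda h^{-2}\sum_k\int\im(\bar uu_k)\big(\log|u_k|^2-\log|u|^2\big)\dd x\dd t,
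\]
where the integrand is $0$ if $uu_k=0$. By \eqref{CH}, the integrand, including the factor $h^{-2}$, is dominated by $2h^{-2}|u_k-u|^2$. This converges in $L^1([0,t]\times\R^d)$ as $h\to0$. So the time integral of the logarithmic term tends to $\lambda S(t)$. The noise terms converge to \eqref{noise} with
\[
F(z)=K(\Phi(z,u))=K-2\int(z\cdot g'(\rho))\,J\cdot\nabla\rho+Q_z,\qquad Q_z=\int\rho\,(z\cdot g'(\rho))^2|\nabla\rho|^2 .
\]
The drift in \eqref{noise} is then $Q\dd t$. The linear term of $F$ is bounded by $2(KQ_z)^{1/2}$, and $Q_z\lesssim K$ for $z\in Z$. Hence $\mathrm d\jb{N}\le CKQ\dd t$. Since $\mathfrak q_h(u(t))\to K(t)$ for every $t$, we obtain \eqref{kin}.
\end{proof}

\end{document}
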